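\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sm}{\setminus}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the non-trivial upper bounds\\ for the Oriented-cycle game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Oriented-cycle game, OMaker and OBreaker take turns orienting edges of $K_n$. OMaker orients one edge per turn and wants a directed cycle to appear. OBreaker orients exactly $b$ edges per turn under the strict rules, and between one and $b$ under the monotone rules. Clemens and Liebenau disproved a conjecture of Bollob\'as and Szab\'o by showing that OBreaker wins the strict game when $b\geq 19n/20$ and $n$ is large. They also showed that he wins the monotone game when $b>5n/6+1$. We give short, self-contained proofs of both results in slightly stronger form: for every $n$, OBreaker wins the strict game when $b\geq 17n/18$ and the monotone game when $b\geq 5n/6$.
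\end{abstract}

\section{Introduction}

An \emph{orientation game} is played on the edges of $K_n$ by two players, OMaker and OBreaker. In each round OMaker directs one undirected edge, and OBreaker then directs some further edges. Play continues until a tournament has been formed, and OMaker wins precisely if this tournament has a prescribed property $\cP$. These games are directed analogues of Maker--Breaker games; see Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS} for several examples.

The \emph{bias} $b$ governs the length of OBreaker's moves. Under the \emph{monotone rules} he directs at least one and at most $b$ edges. Under the \emph{strict rules} he directs exactly $b$ edges, or all remaining edges if fewer are left. We write $t(n,\cP)$ and $t^+(n,\cP)$ for the largest bias at which OMaker wins the monotone and the strict game, respectively. An arc directed by OBreaker may well help OMaker, so $t(n,\cP)\leq t^+(n,\cP)$, and upper bounds are harder to obtain under the strict rules.

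Our subject is the \emph{Oriented-cycle game}, in which $\cP$ is the property $\cC$ of containing a directed cycle. Bollob\'as and Szab\'o~\cite{BS} proved that $\lfloor(2-\sqrt3)n\rfloor\leq t^+(n,\cC)\leq n-3$ and conjectured that the upper bound is the truth. The lower bound was raised to $t(n,\cC)\geq n/2-2$ in~\cite{BKS}. The conjecture was disproved by Clemens and Liebenau~\cite{CL}, whose main theorem states that $t^+(n,\cC)\leq 19n/20-1$ for large $n$. For the monotone rules they obtained $t(n,\cC)\leq 5n/6+1$. Liebenau, Saffidine and Yang~\cite{LSY} have since refined the monotone strategy to get $t(n,\cC)\leq 0.7841n+O(1)$. For the strict rules we know of no later proof or improvement.

We give a short proof of the following result. It contains the main theorem of~\cite{CL}, since $17n/18\leq 19n/20-1$ for $n\geq180$.

\begin{theorem}\label{thm:strict}
For every $n$ and every $b\geq 17n/18$, OBreaker wins the strict Oriented-cycle game. Thus $t^+(n,\cC)<17n/18$.
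\end{theorem}

The same tools give the second theorem of~\cite{CL}, though not the sharper bound of~\cite{LSY}.

\begin{theorem}\label{thm:monotone}
For every $n$ and every $b\geq 5n/6$, OBreaker wins the monotone Oriented-cycle game. Thus $t(n,\cC)<5n/6$.
\end{theorem}

The proofs in~\cite{CL} use three kinds of digraphs: $\alpha$-structures for the monotone rules, and riskless and protected digraphs for the two stages of the strict strategy. The last two are defined by long lists of conditions, which are checked again after every type of move. We work instead with digraphs whose out-neighbourhoods form a chain, and control only their out-degrees. Our strict strategy is one set of rules for the whole game, with two invariants, and it is justified by counting arcs.

Several ideas are taken from~\cite{CL}. Lemma~\ref{lem:insert} below is the counterpart of their Lemma~2.7, and the strategy for Theorem~\ref{thm:monotone} is theirs, with our digraphs in place of $\alpha$-structures. For the strict rules we borrow their division of a move into a base strategy and an add-edges strategy, and the idea of spending surplus arcs on finishing off vertices one at a time. No result from the literature is used in the proofs.

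Section~\ref{sec:monotone} contains two lemmas on nested out-neighbourhoods and the proof of Theorem~\ref{thm:monotone}. Section~\ref{sec:strict} describes the strict strategy and deduces Theorem~\ref{thm:strict} from three lemmas, which are proved in Section~\ref{sec:analysis}. Some remarks close the paper.

\subsection{General notation and terminology}

We identify a digraph $H$ with its set of arcs. The arc $(x,y)$ has \emph{tail} $x$ and \emph{head} $y$, and $H^+$ and $H^-$ are the sets of all tails and all heads. A vertex outside $H^-$ is a \emph{source}. We write $N_H(x)$ for the set of out-neighbours of $x$ and put $d_H(x)=|N_H(x)|$. The subdigraph induced on a set $W$ is $H(W)$. For distinct vertices $x,y$, the arc $(x,y)$ is \emph{available} if neither $(x,y)$ nor $(y,x)$ lies in $H$.

Throughout, $V=V(K_n)$, and $D$ is the digraph of all arcs directed so far by either player. When a strategy calls for an arc that is already in $D$, OBreaker skips it.

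\section{The Oriented-cycle game -- monotone rules}\label{sec:monotone}

\subsection{Nested digraphs}

Let $m_j(H)$ be the number of vertices whose out-degree in $H$ is greater than $j$.

\begin{definition}
A loopless digraph $H$ is \emph{nested} if its out-neighbourhoods form a chain under inclusion. For an integer $t\geq0$, it is \emph{$t$-nested} if in addition
\[
m_j(H)\leq t-j\qquad\text{for all }0\leq j\leq t.
\]
\end{definition}

Nested digraphs are classical: they are the loopless Ferrers relations of Riguet~\cite{R}, or equivalently the interval orders of Fishburn~\cite{F}. Every $\alpha$-structure of rank $t$ in the sense of~\cite{CL} is $t$-nested.

The empty digraph is $0$-nested. If $H$ is $t$-nested, then it is $(t+1)$-nested, and all its induced subdigraphs are $t$-nested.

\begin{observation}\label{obs:acyclic}
If $(x,y)$ is an arc of a nested digraph $H$, then $N_H(y)\subsetneq N_H(x)$. Hence $H$ is acyclic, and every vertex of maximum out-degree is a source.
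\end{observation}

Indeed, the two sets are comparable and $y\in N_H(x)\sm N_H(y)$. In particular a nested digraph has no pair of opposite arcs. So when we enlarge one nested digraph to another, all the new arcs are automatically available.

The first lemma lets OBreaker absorb an arc of OMaker.

\begin{lemma}\label{lem:insert}
Let $H$ be a $t$-nested digraph on $W$, and let $(u,v)$ be available. By adding $(u,v)$ and at most $\min\{t,|W|-2\}$ further arcs, one can obtain a $(t+1)$-nested digraph on $W$ with set of tails $H^+\cup\{u\}$ and set of heads $H^-\cup\{v\}$.
\end{lemma}

\begin{proof}
Let $Y$ be the larger of $N_H(u)$ and $N_H(v)$, and let $X=\{x: N_H(x)\supsetneq Y\}$. Neither $u$ nor $v$ lies in $X\cup Y$, and $X\cap Y=\emptyset$ by Observation~\ref{obs:acyclic}. Put
\[
H'=H\cup\{(u,v)\}\cup(\{u\}\times Y)\cup(X\times\{v\}).
\]
This digraph is loopless and has the stated tails and heads. The out-neighbourhood of $u$ becomes $Y\cup\{v\}$, that of each $x\in X$ becomes $N_H(x)\cup\{v\}$, and all others are unchanged subsets of $Y$. These sets form a chain, so $H'$ is nested.

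Besides $(u,v)$ we added at most $|X|+|Y|\leq|W|-2$ arcs. Moreover $|Y|\leq t$ because $m_t(H)=0$, and so $|X|=m_{|Y|}(H)\leq t-|Y|$.

If $j\leq|Y|$, then the vertices of $X$ are already counted by $m_j(H)$, so $m_j(H')\leq m_j(H)+1\leq t+1-j$. If $|Y|<j\leq t+1$, then $u$ is not counted by $m_j(H')$. All other out-degrees grew by at most one, so $m_j(H')\leq m_{j-1}(H)\leq t+1-j$.
\end{proof}

The second lemma, needed only for the strict rules, lets him add a single arc.

\begin{lemma}\label{lem:extend}
Let $H$ be nested, let $Z\supseteq H^-$ be a set of vertices, and let $x$ be a source with $N_H(x)\neq Z\sm\{x\}$. Then there is $y\in Z\sm N_H(x)$ such that $H\cup\{(x,y)\}$ is nested.
\end{lemma}

\begin{proof}
The out-neighbourhoods together with $Z\sm\{x\}$ form a chain whose largest member is $Z\sm\{x\}$. Take the smallest member $Y$ that properly contains $N_H(x)$, and any $y\in Y\sm N_H(x)$.
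\end{proof}

We call the addition of such an arc \emph{extending $x$ into $Z$}. Of the numbers $m_j$, it changes only the one with $j=d_H(x)$.

\subsection{OBreaker's strategy under the monotone rules}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Let $s=\lfloor n/6\rfloor$, so that $b\geq n-s$. OBreaker keeps a partition $V=A\cup M\cup B$ and integers $k,\ell$, starting from $M=V$ and $k=\ell=0$. After he has replied to $r$ arcs, the following will hold.
\begin{itemize}
\item[(M1)] $A\times B\subseteq D$, and every arc of $D$ has its tail in $A$ or its head in $B$.
\item[(M2)] $D(A\cup M)$ is $k$-nested, $D(M\cup B)$ is $\ell$-nested, and $k+\ell=r$.
\item[(M3)] If $M\neq\emptyset$, then $|A|-k=|B|-\ell=\min\{r,s\}$. If $M=\emptyset$, then $|A|,|B|\geq s$.
\end{itemize}
By (M1), no arc enters $A$, leaves $B$ or lies inside $M$. A directed cycle would therefore lie inside $A$ or inside $B$, which (M2) excludes. So it suffices to maintain these properties.

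To \emph{move} $x\in M$ to $A$, OBreaker directs all arcs from $x$ to $B$ and transfers $x$ to $A$. To move $x$ to $B$, he directs all arcs from $A$ to $x$ and transfers $x$ to $B$. Both operations are legal by (M1). They preserve (M1) and (M2), since the only effect on the two digraphs in (M2) is that one of them loses a vertex.

By (M1), OMaker's next arc $(u,v)$ lies inside $A\cup M$ or inside $M\cup B$. In the first case OBreaker replies as follows.
\begin{enumerate}
\item If $M\neq\emptyset$, he moves one vertex of $M$ to $A$, choosing $u$ if $u\in M$.
\item He absorbs $(u,v)$ into $D(A\cup M)$ by Lemma~\ref{lem:insert} and increases $k$ by one.
\item If $r<s$, he moves one more vertex of $M$ to $A$, and then one to $B$.
\end{enumerate}
There are enough vertices for Step~3, as $|M|=n-3r>3$ when $r<s$. All arcs of Step~2, including $(u,v)$, have their tails in $A$. So (M1) and (M2) are restored, and (M3) is clear. In the second case he exchanges the roles of $A$ and $B$, of $k$ and $\ell$, and, in Step~1, of $u$ and $v$. All arcs of Step~2 then have their heads in $B$, and the analysis is the same.

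We count the arcs in the reply in the first case, with all parameters taken before the reply. Their number is at most
\begin{align*}
(|B|+k)+(|B|+|A|+2)&=5r+2\leq 5s-3 &&\text{if } r<s,\\
|B|+k&=n-|M|-s &&\text{if } r\geq s\text{ and }M\neq\emptyset,\\
|A|-2&\leq n-s-2 &&\text{if } M=\emptyset.
\end{align*}
Each of these is less than $n-s\leq b$. If the reply is empty and the game is not over, OBreaker directs any available arc and replies to it as though it were OMaker's. This takes between one and $b$ arcs.
\end{proof}

\section{The Oriented-cycle game -- strict rules}\label{sec:strict}

Write the bias as roughly $n-s$. OBreaker tries to \emph{retire} about $s$ vertices, by directing all edges from them to the rest of the board. After that the board is so small that he can always afford Lemma~\ref{lem:insert}. The difficulty is that retiring a vertex $x$ may take more than one move. In the meantime OMaker can direct an arc $(u,x)$, and then $u$ must be given all the out-neighbours of $x$.

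To deal with this, OBreaker fixes a set $Z$ of about half the vertices and first gives each vertex outside $Z$ at least $s$ out-neighbours in $Z$. When he works on $x$, he directs the arcs from $x$ to $Z$ first. Until these are complete, an attack on $x$ costs him only about $|Z|$ arcs. Afterwards the tail $u$ of an attack must lie outside $Z$, and its $s$ out-neighbours allow him to retire $u$ in a single move.

\subsection{Sorted digraphs}

OBreaker keeps a list $x_1,\dots,x_k$ of distinct \emph{retired} vertices and a subset $Z$ of the set $W=V\sm\{x_1,\dots,x_k\}$. From now on $H$ stands for $D(W)$.

\begin{definition}
The digraph $D$ is \emph{$t$-sorted}, with respect to the list and $Z$, if the following hold.
\begin{itemize}
\item[(S1)] For each $i$, all arcs from $x_i$ to $\{x_{i+1},\dots,x_k\}\cup W$ belong to $D$, except that some arcs from $x_k$ to $W\sm Z$ may still be available.
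\item[(S2)] $H$ is $t$-nested, $H^-\subseteq Z$, and $|Z|\leq t$.
\end{itemize}
\end{definition}

A sorted digraph is acyclic: no cycle contains a retired vertex by (S1), and none lies in $W$ by Observation~\ref{obs:acyclic}.

\subsection{OBreaker's strategy under the strict rules}

Let $b\geq17n/18$, and put
\[
s=\Big\lfloor\frac n{18}\Big\rfloor,\qquad t_0=\Big\lceil\frac{n+s}2\Big\rceil,\qquad R=n-s-t_0 .
\]
Then $b\geq n-s=t_0+R$. At the start $k=0$, and $Z$ is an arbitrary set $Z_0$ of $t_0$ vertices, so the empty digraph is $t_0$-sorted.

\medskip\noindent
\textbf{Base strategy.} By (S1), OMaker's arc $(u,v)$ lies inside $W$ or joins $x_k$ to a vertex of $W\sm Z$, in either direction. OBreaker first answers it.
\begin{itemize}
\item[(B1)] If $u,v\in W$, he absorbs $(u,v)$ into $H$ by Lemma~\ref{lem:insert} and adds $v$ to $Z$. If $k\geq1$, he also directs $(x_k,v)$.
\item[(B2)] If $u=x_k$, no answer is needed.
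\item[(B3)] If $v=x_k$, he retires $u$, placing it just before $v$ in the list, and directs all arcs from $u$ to $W$.
\end{itemize}

\noindent
\textbf{Add-edges strategy.} He then repeatedly applies the first of the following rules that is applicable, until he has directed $b$ edges in this round or no undirected edge is left.
\begin{itemize}
\item[(A1)] If some $x\in W\sm Z$ has $d_H(x)<s$, he extends $x$ into $Z$.
\item[(A2)] If $k\geq1$ and some edge at $x_k$ is undirected, he directs it away from $x_k$.
\item[(A3)] He takes a vertex $x$ of maximum out-degree in $H$. If $N_H(x)\neq Z\sm\{x\}$, he extends $x$ into $Z$. Otherwise he retires $x$, removing it from $W$ and $Z$ and placing it at the end of the list.
\end{itemize}
Extensions are made in $H$, by Lemma~\ref{lem:extend}.

In the next two lemmas we assume that OBreaker has followed this strategy for $r-1$ rounds, that $D$ was $(t_0+i)$-sorted after round $i$ for each $i<r$, and that OMaker has just made her $r$th move.

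\begin{lemma}\label{lem:base}
The arcs called for by the base strategy are available or already in $D$, and directing them makes $D$ $(t_0+r)$-sorted. If $r\leq R$ or $k\geq s-1$, then at most $n-s$ of them are new.
\end{lemma}

\begin{lemma}\label{lem:add}
After the base strategy, OBreaker can follow the add-edges strategy for as long as there are undirected edges, and $D$ remains $(t_0+r)$-sorted.
\end{lemma}

The third lemma says that he retires vertices quickly enough.

\begin{lemma}\label{lem:count}
If OBreaker has followed the strategy for $R$ rounds and the game is not over, then $k\geq s-1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
The number $k$ never decreases, so by Lemma~\ref{lem:count} we have $r\leq R$ or $k\geq s-1$ in every round $r$ that OBreaker reaches. By induction on $r$, Lemma~\ref{lem:base} shows that the base strategy fits within his bias, and Lemma~\ref{lem:add} shows that he can complete his move so that $D$ is $(t_0+r)$-sorted. In particular the final tournament is sorted, and hence acyclic.
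\end{proof}

\section{Strict rules -- analysis of the strategy}\label{sec:analysis}

We begin with a fact about rule (A1).

\begin{observation}\label{obs:once}
Whenever (A1) is applied, $k=0$ and $Z\supseteq Z_0$. Whenever $k\geq1$, every vertex of $W\sm Z$ has out-degree at least $s$ in $H$.
\end{observation}

\begin{proof}
A vertex is a source of $H$ at the moment it is retired: in (B3) it lies outside $Z$, and in (A3) it has maximum out-degree. So the out-degree in $H$ of a vertex that stays in $W$ never drops. Also, no vertex ever enters $W\sm Z$. Hence once (A1) is inapplicable, it stays so. The first retirement is made by (A3), at a time when (A1) is inapplicable, and before then no vertex leaves $Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
In case (B1), Lemma~\ref{lem:insert} makes $H$ $(t_0+r)$-nested, and $v$ is the only possible new head. Adding $v$ to $Z$ restores (S2), and the arc $(x_k,v)$ restores (S1). OBreaker directs at most
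\begin{equation}\label{eq:cost}
\min\{t_0+r-1,\,|W|-2\}+1=\min\{t_0+r,\,n-k-1\}
\end{equation}
arcs. This is at most $n-s$ if $r\leq R$ or $k\geq s-1$.

In case (B2) there is nothing to check. In case (B3) we have $u\in W\sm Z$. So $u$ is a source of $H$, and $d_H(u)\geq s$ by Observation~\ref{obs:once}. Thus OBreaker can direct all arcs from $u$ to $W$, and fewer than $n-s$ of them are new. Together with OMaker's arc $(u,v)$ they give (S1) for the new list. Deleting $u$ from $H$ preserves (S2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:add}]
Let $t=t_0+r$. We check the three rules.

In (A1), the vertex $x$ lies outside $Z$ and so is a source of $H$. Let $j=d_H(x)$. By Observation~\ref{obs:once}, $|Z|\geq t_0\geq s>j$, so Lemma~\ref{lem:extend} applies. Up to now only (A1) and (B1) have been used. Hence every tail of $H$, including $x$, lies outside $Z_0$ or is the tail of one of OMaker's $r$ arcs. As $2t_0\geq n+s$, after the extension we have
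\[
m_j(H)\leq|H^+|\leq n-t_0+r\leq t-s<t-j .
\]
So $H$ is still $t$-nested.

Rule (A2) is legal by (S1) and preserves both properties.

In (A3), the vertex $x$ is a source of $H$ by Observation~\ref{obs:acyclic}. Again let $j=d_H(x)$. If $x$ is extended, then $j+1\leq|Z|\leq t$, and $m_j(H)$ rises from $0$ to $1\leq t-j$. So $H$ is still $t$-nested. If $x$ is retired, then all arcs from $x$ to $Z\sm\{x\}$ are present and no arc from $W$ enters $x$. All edges at earlier retired vertices are directed, since (A2) was inapplicable. So (S1) holds for the new list, and (S2) is preserved.

Each application of a rule directs an edge or shrinks $W$. If an undirected edge is left, then $W\neq\emptyset$ by (S1), and some rule applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Suppose that $k\leq s-2$ after round $R$, so in particular $s\geq2$. At this time
\[
|D|=R(b+1)\geq R(t_0+R+1).
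\]
We bound $|D|$ from above by splitting the arcs into three groups.

By \eqref{eq:cost}, OMaker's arc in round $r$ and the arcs of (B1) in that round number at most $t_0+r+1$.

Rule (A1) is applied only to vertices outside $Z_0$, and at most $s$ times to each. It contributes at most $s(n-t_0)$ arcs.

To count the arcs of (B3), (A2) and (A3), consider
\[
\Phi=\sum_{i=1}^k d_D(x_i)+\Delta,
\]
where $\Delta$ is the maximum out-degree of $H$. Retiring a source $x$ of $H$ raises the sum by at least $d_H(x)$ and lowers $\Delta$ by at most $d_H(x)$. So $\Phi$ never decreases. Each arc of (B3) or (A2) raises the sum by one, and each arc of (A3) raises $\Delta$ by one. The number of these arcs is therefore at most $\Phi\leq(k+1)n\leq(s-1)n$.

Comparing the two bounds on $|D|$ gives
\[
\frac{R(R-1)}2=R(t_0+R+1)-\sum_{r=1}^R(t_0+r+1)\leq s(n-t_0)+(s-1)n .
\]
Now multiply by $8$ and use $2R\geq n-3s-1>2$ and $2(n-t_0)\leq n-s$. We obtain
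\[
(n-3s-1)(n-3s-3)\leq 4s(n-s)+8(s-1)n,
\]
that is,
\[
n(n-18s)+13s^2+4n+12s+3\leq0 .
\]
This is impossible, because $n\geq18s$.
\end{proof}

\section{Concluding remarks and open problems}

Together with~\cite{BKS}, Theorem~\ref{thm:strict} gives
\[
n/2-2\leq t(n,\cC)\leq t^+(n,\cC)<17n/18 .
\]
The constant $17/18$ enters only through the last inequality in the proof of Lemma~\ref{lem:count}. That count is generous to OMaker, since it treats every arc of (B1) as wasted, even one that later helps to retire a vertex. We have not tried to optimise it. The best upper bound for the strict rules is still well above the bound of~\cite{LSY} for the monotone rules, and we do not know whether this reflects a real difference between the games.

\begin{problem}
Is $t^+(n,\cC)=(1+o(1))\,t(n,\cC)$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BKS}
I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov,
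Biased orientation games,
\emph{Discrete Math.} 312 (2012), 1732--1742.

\bibitem{BS}
B.~Bollob\'as and T.~Szab\'o,
The oriented cycle game,
\emph{Discrete Math.} 186 (1998), 55--67.

\bibitem{CL}
D.~Clemens and A.~Liebenau,
A non-trivial upper bound on the threshold bias of the Oriented-cycle game,
\emph{J. Combin. Theory Ser. B} 122 (2017), 21--54; arXiv:1404.4529.

\bibitem{F}
P.~C.~Fishburn,
Intransitive indifference with unequal indifference intervals,
\emph{J. Math. Psych.} 7 (1970), 144--149.

\bibitem{LSY}
A.~Liebenau, A.~Saffidine and J.~Yang,
An improved upper bound on the threshold bias of the Oriented-cycle game,
arXiv:2503.16770.

\bibitem{R}
J.~Riguet,
Les relations de Ferrers,
\emph{C. R. Acad. Sci. Paris} 232 (1951), 1729--1730.

\end{thebibliography}

\end{document}
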